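# Positive-Entropy Integrable Systems and Products of Simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butler used Toda lattices to construct completely integrable convex Hamiltonians on $\mathbb T^b$-bundles over $\mathbb T^k$ whose monodromy is the unit group of a number field. This paper determines, for every abelian semisimple monodromy group, whether a system of that kind exists: the Lyapunov weights must point along the facet normals of a product of simplices. Relative unit groups give new examples. For fibre-invariant metrics with flat base and analytic or polynomial integrals, Butler's list of Riemannian cases is shown to be complete.

## 1. Introduction

Call a Hamiltonian on the cotangent bundle of a closed $n$-manifold *completely integrable* if it lies in a Poisson-commutative algebra whose differentials have rank $n$ on an open dense set. Bolsinov and Taimanov [BT] found that this is compatible with positive topological entropy. Butler [B1, B2] extended their example to torus bundles of higher rank. The present paper finds the exact range of that construction.

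### 1.1. The $Sol$-manifolds

Let $A<\mathrm{GL}(b;\mathbb Z)$ be a free abelian group of rank $k\ge1$ with semisimple elements, and let $\mathfrak a=A\otimes\mathbb R$. The quotient $\Sigma_A$ of $\mathbb T^b\times\mathfrak a$ by $a\cdot(y,x)=(ay,x+a)$ fibres over $\mathbb T^k=\mathfrak a/A$.

Write $(\xi,p)$ for the momenta conjugate to $(y,x)$. Split $\xi=\sum\xi_\sigma$ along irreducible real $A$-modules, of dimensions $d_\sigma\in\{1,2\}$. Each module has a norm and a *weight* $\ell_\sigma\in\mathfrak a^*$ with $|a^\top\xi_\sigma|=e^{\ell_\sigma(a)}|\xi_\sigma|$. Thus $|\xi_\sigma|e^{\ell_\sigma(x)}$ is a function on $T^*\Sigma_A$.

The weights span $\mathfrak a^*$, by Kronecker's theorem, and $\sum d_\sigma\ell_\sigma=0$. The half-lines through the non-zero weights are the *rays* of $A$.

**Definition 1.** The group $A$ is *simplicial* if $\mathfrak a^*$ is a direct sum of subspaces such that every ray lies in a summand and each summand of dimension $n$ contains exactly $n+1$ rays.

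Equivalently, the rays are the facet normals of a product of simplices.

### 1.2. Integrable systems

A function on $T^*\Sigma_A$ is *fibre-invariant* if it does not depend on $y$. Fixing $\xi$ then gives a function $F^\xi$ on $T^*\mathfrak a$, and $F^0$ descends to $T^*\mathbb T^k$.

**Definition 2.** A *system* is a $k$-tuple $F=(H,F_2,\dots,F_k)$ of commuting, fibre-invariant $C^2$ functions. We require that $H$ be proper and bounded below, that $F^0$ be smooth, that $H^0$ be Tonelli, and that some $F^\xi$ have rank $k$ somewhere. The system is

- *regular* if $F^0$ is constant and of rank $k$ along some section of $T^*\mathbb T^k$;
- *polynomial* if $F$ is smooth and polynomial in the momenta, and $H^0$ does not depend on $x$.

Left-invariance is not assumed. Regularity is automatic when $F^0$ is real-analytic with independent components [B3, Propositions 4.1–4.3].

Let $K$ be a number field with $r_1$ real and $r_2$ complex places. Theorem 1 of [B2] treats groups of finite index in the unit group $\mathcal U_K$. It gives a regular polynomial system with convex $H$, and $H$ can be taken Riemannian if $r_1\le4$ or $r_2=0$. That paper leaves two problems open (see its Questions 1, 2 and 5 and the discussion after its Theorem 1).

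**Question 1.** Which groups $A$ admit such a system?

**Question 2.** Are there Riemannian systems when $r_1\ge5$ and $r_2\ge1$?

### 1.3. Results

**Theorem 1.** *The following are equivalent.*

1. *$A$ is simplicial.*
2. *$\Sigma_A$ carries a regular system.*
3. *For each finite $r\ge2$, $\Sigma_A$ carries a regular $C^r$ system whose Hamiltonian is even, fibrewise strictly convex and completely integrable, and has positive topological entropy.*

*If $\Sigma_A$ carries a polynomial system, then $A$ is simplicial. Conversely, suppose that $A$ is simplicial and that the weights on each ray are commensurable. Then the system in (3) can be chosen polynomial and real-analytic, with a real-analytic singular set.*

The positive levels of the Hamiltonians in (3) define reversible Finsler metrics. As in [B2], their Hessians may degenerate.

The criterion has an arithmetic meaning. For a subfield $K_0\subset K$, let $\mathcal U_{K/K_0}$ be the group of units of relative norm $1$. Units act on the ring of integers $\mathcal O_K\cong\mathbb Z^b$.

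**Theorem 2.**

1. *If $A$ has finite index in $\mathcal U_{K/K_0}$, then $\Sigma_A$ carries a polynomial system as in Theorem 1(3). It can be chosen Riemannian if, above each real place of $K_0$, there are at most four real places or no complex place. This always holds when $[K:K_0]\le6$.*
2. *Let $K$ be totally real and let $A<\mathcal U_K$ have rank at least $3$. Assume that every finite-index subgroup of $A$ generates $K$. Then $A$ is simplicial if and only if it is commensurable with some $\mathcal U_{K/K_0}$.*

The case $K_0=\mathbb Q$ of part 1 is Butler's existence theorem.

**Theorem 3.** *Let $A$ have finite index in $\mathcal U_K$, with $k=r_1+r_2-1\ge5$. Let $\mathbf g$ be a smooth fibre-invariant Riemannian metric on $\Sigma_A$ that induces a flat metric on $\mathbb T^k$. Suppose that its geodesic flow has $k$ fibre-invariant integrals, all real-analytic or all polynomial in the momenta, that are independent for some fixed $\xi$. Then $\mathbf g$ is isometric to a metric with Hamiltonian*
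$$\tfrac12\langle p,p\rangle+\sum_{i=0}^k q_i(\xi_i)\,e^{2\ell_i(x)},\tag{1}$$
*where the $q_i$ are positive definite quadratic forms and $\big(2\langle\ell_i,\ell_j\rangle/\langle\ell_i,\ell_i\rangle\big)$ is an affine Cartan matrix.*

*Consequently, for any $K$ of positive unit rank, such a metric exists if and only if $r_1\le4$ or $r_2=0$.*

This class contains every left-invariant metric, including those with the off-diagonal term $S$ of [B2]. Its coefficients may also vary arbitrarily over the base. These theorems say nothing about smooth integrals outside the stated classes.

### 1.4. Related work

The sufficiency in Theorem 1 follows Butler's construction, applied one summand at a time. The main work lies in the converse statements.

For Euclidean kinetic energy and potentials that are finite sums of exponentials, Cartan integrality conditions are due to Adler and van Moerbeke [AvM] and to Kozlov and Treshchev [KT]; see also Combot [C]. Theorem 3 uses their idea of expanding along a single wall. It allows terms linear in $p$ and coefficients with infinitely many Fourier modes. Lemma 2.3 adapts Ziglin's lemma [Z].

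The necessity in Theorem 1 is a nonlinear analogue of Coxeter's theorem that acute-angled Euclidean polytopes are products of simplices [Cox]. The view of the Toda lattice as a soft billiard in a simplex appears in [ORS].

The $b$ integrals that complete a system cannot all be analytic. Indeed, analytic Liouville integrability of a geodesic flow is now known to force zero entropy [CJ, LLZ].

## 2. Notation and Preliminary Definitions

We use the *six exponentials theorem* [L]: if $x_1,x_2\in\mathbb C$ are linearly independent over $\mathbb Q$, and so are $y_1,y_2,y_3\in\mathbb C$, then some $e^{x_iy_j}$ is transcendental.

### 2.1. Circuits

A *circuit* is a minimal linearly dependent set of weights.

**Lemma 2.1.** *If $A$ is not simplicial, there is a circuit $I=I_+\sqcup I_-$ with $|I_+|\ge2$, $I_-\neq\emptyset$ and*
$$\sum_{i\in I_+}a_i\ell_i=\sum_{j\in I_-}a_j\ell_j,\qquad a_i,a_j>0.\tag{2}$$

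*Proof.* Choose one weight on each ray. Every linear relation among them is a sum of circuit relations whose signs agree with its own.

Suppose that every circuit relation has coefficients of one sign. If two distinct circuits met, we could subtract their relations to cancel a common element. The positive or the negative support of the difference would then contain a circuit, contradicting minimality. So the circuits are disjoint. They cover the rays, because $\sum d_\sigma\ell_\sigma=0$. Hence $A$ is simplicial.

Finally, a circuit of distinct rays with mixed signs has at least three elements, so one side of its relation has at least two. ∎

### 2.2. Liouville tori over the base

Let $F^0=(H^0,\dots)$ be $k$ smooth commuting functions on $T^*\mathbb T^k$, with $H^0$ Tonelli. Let $\Phi_t$, $t\in\mathbb R^k$, be their joint flow on $T^*\mathfrak a$. Put
$$\Theta_z(t)=\int_0^t(dx,\;p\,dx)\in\mathfrak a\times\mathbb R,$$
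where the forms are pulled back by $t\mapsto\Phi_tz$. The integral does not depend on the path, because orbits are isotropic.

If $z$ projects to a regular Liouville torus $T$, then $\Theta_z=\theta_T+O(1)$ for a linear map $\theta_T=(\rho_T,a_T)$. The rotation vector of $H^0$ on $T$ is $v_T=\rho_T(e_1)$.

**Lemma 2.2.** *The map $\rho_T$ is invertible if and only if $T$ is the graph of a closed $1$-form $p_T$. In that case $a_T=c_T\circ\rho_T$, where $c_T=[p_T]\in\mathfrak a^*$. Distinct graphs $T,T'$ in one level of $F^0$ satisfy*
$$(c_{T'}-c_T)(v_T)<0.\tag{3}$$

*Proof.* On the period lattice, $\rho_T$ is the map $\pi_1T\to A$. So it is invertible exactly when $T\to\mathbb T^k$ has non-zero degree. A Liouville torus of a Tonelli Hamiltonian with non-zero degree is a graph [B3, Propositions 4.2–4.3]; see also [AOS, Theorem 1.5].

Strict convexity gives $(p_{T'}-p_T)(\partial_pH^0)<0$ on $T$. Averaging along an orbit gives (3). ∎

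### 2.3. Polynomial integrals

Let $\Omega$ be the $\mathbb Q$-vector space of those $\omega\in\mathfrak a^*$ for which $e^{i\omega(a)}$ is algebraic for all $a\in A$. Let $\mathcal Q$ be the ring of finite sums of functions $e^{i\omega(x)}\phi(x)$, with $\omega\in\Omega$ and $\phi$ smooth and $A$-periodic. Its elements have Fourier series with frequencies in $\Omega$.

Fix $\xi$ with non-zero components and positive integers $n_\sigma$. Write $u_\sigma=e^{\ell_\sigma(x)}$ and $\xi_J=\sum_{j\in J}\xi_j$. Call an independent set $J$ of weights a *face* if some $x_J\in\mathfrak a$ satisfies $\ell_j(x_J)=n_j$ for $j\in J$ and $\ell_\sigma(x_J)<n_\sigma$ otherwise.

**Lemma 2.3.** *Let $H,F_1,\dots,F_k$ be smooth, fibre-invariant and polynomial in the momenta, with $H^0=H^0(p)$ Tonelli. Suppose that the $F_a$ commute with $H$ and that the $F_a^\xi$ are independent.*

*Then there are independent real polynomials $f_1(p),\dots,f_k(p)$ with the following property. For every face $J$, each $f_a$ is the constant term of an integral of $H^{\xi_J}$ that is a polynomial in $p$ and the $u_j$, $j\in J$, with coefficients in $\mathcal Q$. These integrals commute if the $F_a$ do.*

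*Proof.* Let $\Gamma\subset\mathfrak a^*\times\mathbb Z_{\ge0}$ be the monoid generated by $(0,1)$ and the $(\ell_\sigma,n_\sigma)$. Let $\mathcal P$ be the $\Gamma$-graded Poisson algebra of real finite sums
$$G=\sum_{(\mu,n)\in\Gamma}\epsilon^ne^{\mu(x)}G_{\mu,n},\qquad G_{\mu,n}\in\mathcal Q[p].$$
By $A$-invariance, substituting $\sum\epsilon^{n_\sigma}\xi_\sigma$ for the fibre momentum puts $H$ and the $F_a$ in $\mathcal P$.

Suppose that $G$ commutes with $H$. Let $(\mu,n)$ be minimal in the support of $G$ for the order defined by $\Gamma$. Then $\{H^0,e^\mu G_{\mu,n}\}=0$. So the Fourier mode of $G_{\mu,n}$ with frequency $\omega$ is annihilated by the polynomial $(\mu+i\omega)(dH^0(p))$. This forces $\mu=\omega=0$. Hence $G|_{\epsilon=0}$ depends only on $p$, and if it vanishes then $G\in\epsilon\mathcal P$.

Suppose that the $f_a=F_a|_{\epsilon=0}$ satisfy a polynomial relation $P$, chosen of least degree. Choose $a$ with $(\partial_aP)(f)\ne0$, and replace $F_a$ by $P(F)/\epsilon$. This lowers by one the order at $\epsilon=0$ of the form $dF_1\wedge\dots\wedge dF_k$, with $d$ taken in $(x,p)$. The form is a non-zero polynomial in $\epsilon$, so the process ends with independent $f_a$.

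For a face $J$, the function $n-\mu(x_J)$ is non-negative on $\Gamma$. It vanishes exactly on the submonoid generated by the $(\ell_j,n_j)$, $j\in J$. Discarding all other terms and setting $\epsilon=1$ is therefore a Poisson homomorphism. It sends $H$ to $H^{\xi_J}$. ∎

## 3. Complete Integrability

*Proof of (1)⇒(3) and of the last assertion of Theorem 1.* Consider a summand with rays $R_0,\dots,R_n$. Put $\beta_i=\sum_{\ell_\sigma\in R_i}d_\sigma\ell_\sigma$, so that $\sum\beta_i=0$.

For $\ell_\sigma\in R_i$, define $b_\sigma$ by $N\beta_i=b_\sigma\ell_\sigma$, where $N$ is so large that every $b_\sigma>r$. In the commensurable case, choose $N$ so that the $b_\sigma$ are even integers.

Identify the corresponding factor of $\mathfrak a$ with $\{\sum x_i=0\}\subset\mathbb R^{n+1}$ so that $N\beta_i=x_i-x_{i+1}$, with indices modulo $n+1$. The functions
$$\gamma_i=e^{x_i-x_{i+1}}\sum_{\ell_\sigma\in R_i}|\xi_\sigma|^{b_\sigma}$$
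are $A$-invariant and $C^r$. For fixed $\xi$, the function $\frac12\sum p_i^2+\sum\gamma_i$ is the periodic Toda Hamiltonian. It has $n$ commuting integrals, polynomial in the $p_i$ and $\gamma_i$. At $\gamma=0$ they reduce to basic symmetric polynomials in $p$ [Fl, H].

Let $H$ be the sum of these Hamiltonians over all summands, plus $\sum_{\ell_\sigma=0}|\xi_\sigma|^2$. It is even, proper and fibrewise strictly convex. The Toda integrals make it part of a regular system $F$, and every $F^\xi$ has rank $k$ on a dense set.

The group $A$ acts freely and properly on $V^\circ=\{\xi:\text{all }\xi_\sigma\ne0\}$. A compactly supported smooth function on $V^\circ/A$ extends by zero to a smooth function on $T^*\Sigma_A$, because the invariant $\prod|\xi_\sigma|^{d_\sigma}$ is bounded below on its support. These functions commute with $F$ and with each other, and they supply $b$ further independent integrals. The singular set is
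$$\Big\{\prod|\xi_\sigma|^{2d_\sigma}=0\Big\}\cup\{\operatorname{rank}dF^\xi<k\},$$
which is analytic when $F$ is.

On $\xi=0$, the orbits with velocity parallel to $a\in A\setminus\{1\}$ have return map $a^{\pm1}$ on $\mathbb T^b$. So the entropy is positive. ∎

*Proof of Theorem 2.* (1) The weights are indexed by the places $\sigma$ of $K$. By Dirichlet's theorem, their relations are generated by $\sum_{\sigma|\tau}d_\sigma\ell_\sigma=0$, one for each place $\tau$ of $K_0$. So $A$ is simplicial, with one weight on each ray.

Under the additional hypothesis, the numbers $(d_\sigma)_{\sigma|\tau}$ are proportional to the marks of an affine Dynkin diagram whenever there are at least two of them [B2, Table 1]. Choose the inner product on that summand so that the $2\ell_\sigma$ are its simple roots. Then use its Bogoyavlenskij–Toda lattice [Bo], with all $b_\sigma=2$.

(2) One direction is part 1. For the other, pass to the subgroup of squares, so that $\ell_\sigma=\log\sigma$ is injective on $A$.

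Suppose that $\ell_{\sigma'}=\kappa\ell_\sigma$ with $\kappa>0$. The six exponentials theorem gives $\kappa\in\mathbb Q$. Conjugate numbers have equal Weil height, so $\kappa=1$, and hence $\sigma'=\sigma$.

The summands therefore partition the embeddings of $K$. The relations among the weights are spanned by the indicator functions of the parts. Integer relations are identities $\prod\sigma(a)^{\nu_\sigma}=1$, so the Galois group permutes the parts. The parts are thus the fibres of restriction to a subfield $K_0$. It follows that $A\subset\mathcal U_{K/K_0}$, and both groups have rank $b-[K_0:\mathbb Q]$. ∎

**Examples.**

1. Let $\mathbb Q\ne K_0\subsetneq K$ be totally real. Then $\mathcal U_{K/K_0}$ acts irreducibly and has infinite index in its centraliser. Its suspension has an integrable Riemannian metric.
2. Let $B\in \mathrm{SL}(2;\mathbb Z)$ be hyperbolic. The group $\{\operatorname{diag}(B^m,B^n,B^{m+n})\}$ has six rays in a plane. It admits no regular or polynomial system.
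3. Let $K$ have degree $7$ and five real places. Its unit group gives a $12$-manifold with a convex polynomial system but no metric as in Theorem 3.

## 4. Walls and Reflections

Let $\ell_j$, $j\in J$, be independent weights, and write $u_j=e^{\ell_j(x)}$. A *wall system* on $J$ is a family of $C^2$ maps $F^{J'}:T^*\mathfrak a\to\mathbb R^k$, one for each $J'\subset J$, with commuting components and the following properties.

- **(W0)** $F^\emptyset$ is as in §2.2 and has a regular Liouville torus that is a graph.
- **(W1)** On sublevel sets of $F_1^{J'}$, both $|p|$ and the $u_j$, $j\in J'$, are bounded.
- **(W2)** Where these quantities are bounded, $F^{J'}$ is bounded in $C^2$. Moreover $F^{J'}-F^{J''}=O(\sum_{j\in J'\setminus J''}u_j)$ in $C^1$ for $J''\subset J'$.

**Proposition 4.1.** *Let $I$ be as in Lemma 2.1. No map $F^\emptyset$ extends to a wall system on each of the sets $I_-\cup\{i\}$, $i\in I_+$.*

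Suppose that one does. By Sard's theorem there is a small closed ball $B$ of regular values of $F^\emptyset$ whose levels contain graphs. Over $B$, the Liouville tori form finitely many continuous families. By Lemma 2.2, each family consists entirely of graphs or contains none. All constants below are uniform over $B$.

### 4.1. Far from the walls

Fix $J$ and $\eta\in B$, and put $u=\max_{j\in J}u_j$. The joint flow $\Phi^J$ is complete, and it defines $\Theta_z$ as in §2.2. These maps are uniformly Lipschitz. Since $\Theta_{\Phi_sz}(t)=\Theta_z(s+t)-\Theta_z(s)$,
$$\Theta_{z'}-\Theta_z\ \text{ is bounded whenever $z$ and $z'$ lie on one orbit.}\tag{4}$$

Apply the implicit function theorem where $u$ is small. There the level $\{F^J=\eta\}$ is regular, and it is the image of $\{F^\emptyset=\eta\}$ under a map $\psi$ with $\psi-\mathrm{id}=O(u)$ in $C^1$.

Fix $\delta\in(0,1)$ much smaller than the threshold for this statement. Call a point of the level *deep* if $u<\delta$. A deep point $\psi(z)$ lies *over* the Liouville torus to which $z$ projects.

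If $T$ is a graph, the deep points over $T$ form a graph over the convex set $\{u<\delta\}\subset\mathfrak a$. They therefore lie on a single orbit $\mathcal O_J(T)$.

**Lemma 4.2.** *Let $z$ be deep over $T$, and let $C_T=\{s:\ell_j\rho_Ts\le0\text{ for all }j\in J\}$. Suppose that some $s_0$ satisfies all these inequalities strictly. Then $\Theta_z=\theta_T+O(1)$ on $C_T$, uniformly in $z$.*

*Proof.* Write $z=\psi(z^0)$ and $\epsilon(s)=\max_je^{\ell_j\rho_Ts}$. For $s\in C_T$ we have $u(\Phi^\emptyset_sz^0)=O(\delta\epsilon(s))$, so $\psi(\Phi_s^\emptyset z^0)$ is defined. Since $C_T$ is convex, this point equals $\Phi^J_{\tau(s)}z$ for a $C^1$ map $\tau$ with $\tau(0)=0$.

By (W2), both $\tau(s)-s$ and $\Theta_z(\tau(s))-\Theta^\emptyset_{z^0}(s)$ have differential $O(\epsilon(s))$. Integrate along the polygon $0\to Ns_0\to Ns_0+s\to s$ and let $N\to\infty$. This shows that both functions are uniformly bounded. The lemma follows because $\Theta_z$ is Lipschitz. ∎

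### 4.2. One wall

**Lemma 4.3.** *Let $J=\{i\}$, and let $T=T(\eta)$ be a family of graphs. For an open dense set of $\eta\in B$, there is a graph $T'\ne T$ in the same level such that*
$$\mathcal O_i(T')=\mathcal O_i(T),\qquad c_{T'}-c_T\in\mathbb R\ell_i,\qquad \rho_{T'}=\rho_T\ \text{ on }\ker(\ell_i\rho_T).$$

*Proof.* Write $\ell=\ell_i$. Call $\eta$ *good* if $\mathcal O_i(T)$ contains a deep point over a torus $T'\ne T$. This is an open condition.

Suppose that a ball $B'\subset B$ contains no good value. After shrinking $B'$, choose $t_0$ with $\ell\rho_T(t_0)\ge1$ throughout it. Let $W_R$ be the set of deep points over the tori $T(\eta)$, $\eta\in B'$, with $|x|\le R$. For large $R$, its volume is at least a positive constant times $R^k$.

By Lemma 4.2, there is a constant $C$ such that every deep point $z$ over $T$ satisfies
$$\ell(x(\Phi_{-\tau t_0}z))\le C-\tau\qquad(\tau\ge0).$$
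Take $\tau=\|\ell\|R+C+1$. Then $\Phi_{\tau t_0}W_R$ contains no deep point over $T$, and hence no deep point at all. So it lies in a set of the form
$$\{|x|\le C'R,\quad \delta\le u\le C',\quad |p|\le C'\}.$$
This set has volume $O(R^{k-1})$, contradicting Liouville's theorem. Thus good values are dense.

Let $\eta$ be good. Suppose that $\ell\rho_{T'}=0$. Then $\ell(x)$ has uniformly bounded oscillation on each lift of $T'$, so $\psi$ is defined on the whole lift in question. Its image is open and closed in the level, and so contains $\mathcal O_i(T)$. This is impossible, because $\ell(x)$ is unbounded on that orbit.

So $C_T$ and $C_{T'}$ are both half-spaces. By (4) and Lemma 4.2, $\theta_T=\theta_{T'}$ on their intersection. The span of this intersection contains $\ker(\ell\rho_T)$. Hence the image of $\rho_{T'}$ contains $\ker\ell$, and it is not contained in $\ker\ell$. So $\rho_{T'}$ is invertible and $T'$ is a graph. Comparing $a_T$ with $a_{T'}$ gives $c_{T'}=c_T$ on $\ker\ell$. ∎

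Fix an $\eta$ that is good for all the finitely many walls and families of graphs. By (3), a line contains the classes of at most two graphs of this level. So $s_iT:=T'$ is a well-defined involution on the finite set of these graphs. Again by (3),
$$c_{s_iT}-c_T=\kappa\ell_i\quad\text{with}\quad\kappa\,\ell_i(v_T)<0.\tag{5}$$

### 4.3. Several walls

**Lemma 4.4.** *If $i\in J$, then $\mathcal O_J(s_iT)=\mathcal O_J(T)$.*

*Proof.* In the one-wall system, choose $z_0$ over $T$ and $z_1=\Phi^{\{i\}}_tz_0$ over $s_iT$, both with $u_i$ very small. Since $J$ is independent, there is an $s\in\ker(\ell_i\rho_T)$ with $\ell_j\rho_Ts<0$ for all $j\in J\setminus\{i\}$.

Apply $\Phi^{\{i\}}_{Ns}$ to the orbit segment from $z_0$ to $z_1$. By Lemma 4.2, its endpoints remain over $T$ and $s_iT$, with $u_i<\delta/2$. As $N\to\infty$, the other $u_j$ tend to zero uniformly along the segment. Hence $F^J-F^{\{i\}}\to0$ in $C^1$ near the segment.

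Start from the deep point of $\{F^J=\eta\}$ over $T$ with the same $x$ as the initial endpoint. By Gronwall's inequality, its image under $\Phi^J_t$ is within $o(1)$ of the final endpoint. For large $N$, this image is therefore deep over $s_iT$. ∎

*Proof of Proposition 4.1.* The only relation on $I$ is (2), so some $x_0$ has $\ell_i(x_0)>0$ for all $i\in I$. Define the *height* of a graph $T$ to be $c_T(x_0)$.

A *$J$-class* is an orbit of the group generated by the $s_j$, $j\in J$. A *$J$-sink* is a graph with $\ell_j(v_T)<0$ for all $j\in J$. By (5), every lowest element of a $J$-class is a $J$-sink.

If $J$ carries a wall system, then each $J$-class contains only one $J$-sink. Indeed, two such sinks $T,T'$ have $\mathcal O_J(T)=\mathcal O_J(T')$ by Lemma 4.4. Since $e_1\in C_T\cap C_{T'}$, Lemma 4.2 and (4) give $v_T=v_{T'}$. If $T\ne T'$, this contradicts (3) applied in both orders.

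Now let $T$ be an $I_-$-sink of greatest height. By (2), some $i\in I_+$ has $\ell_i(v_T)<0$. So $T$ is a sink for $J=I_-\cup\{i\}$, and it is the unique lowest element of its $J$-class.

Let $T'$ be an $I_-$-sink in the $I_-$-class of $s_iT$. By (5), $c_{T'}-c_T$ is a combination of the independent weights in $J$, with a non-zero coefficient on $\ell_i$. Hence $T'\ne T$. But $T'$ lies in the $J$-class of $T$, so it is higher than $T$. This contradicts the choice of $T$. ∎

*End of the proof of Theorem 1.* Clearly (3) implies (2). Suppose that $A$ is not simplicial, and let $I$ be as in Lemma 2.1.

Given a regular system, fix non-zero vectors $\xi_j$ and put $F^J=F^{\xi_J}$. We have $F(x,p,\xi)=F(x-a,p,a^\top\xi)$. If $x-a$ lies in a fixed fundamental domain, then $|a^\top\xi_j|$ is comparable to $u_j(x)$. So (W1) and (W2) follow from properness and $C^2$ regularity. This contradicts Proposition 4.1.

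Given a polynomial system, choose $\xi$ with non-zero components for which $F^\xi$ has rank $k$ somewhere. Take $n_j=1$ on $I_-$ and $n_i=N$ on $I_+$, where $N\sum_{I_+}a_i>\sum_{I_-}a_j$. Take the remaining $n_\sigma$ sufficiently large. Since $|I_+|\ge2$, every set $I_-\cup\{i\}$ is a face.

Apply Lemma 2.3, and keep $k-1$ of the $f_a$ that are independent together with $H^0$. Their extensions and $H^{\xi_J}$ form wall systems, with $F^{J'}$ obtained by dropping the $u_j$ for $j\notin J'$. This again contradicts Proposition 4.1. ∎

## 5. Riemannian Metrics

Assume the hypotheses of Theorem 3. After a diffeomorphism of the base isotopic to the identity, $H^0=\frac12\langle p,p\rangle$. Extend this inner product complex-bilinearly.

The homogeneous Taylor components of an analytic integral along the zero section are again integrals. We may therefore assume that the integrals are polynomial in the momenta.

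Fix $\xi$ with non-zero components at which the integrals are independent; such $\xi$ are dense. Then
$$H^\xi=\tfrac12\langle p,p\rangle+\sum_iu_i\langle m_i(x),p\rangle+\tfrac12\sum_{i,j}Q_{ij}(x)u_iu_j .$$
This is positive definite in $(p,u)$ and has coefficients in $\mathcal Q$.

With all $n_\sigma=1$, every pair of weights is a face. Lemma 2.3 supplies polynomials $f_1,\dots,f_k$ with Jacobian determinant $\Delta\ne0$.

### 5.1. One wall

**Lemma 5.1.** *For each $i$, $\Omega\cap\mathbb R\ell_i=0$.*

*Proof.* Let $\sigma$ be an embedding that defines $\ell_i$. Put $A_0=A\cap\ker\ell_i$ and $E=\mathbb Q(A_0)$. Complex conjugation induces through $\sigma$ an involution of $E$ that inverts $A_0$ and fixes a place.

The logarithms of $A_0$ lie in the $(-1)$-eigenspace of the resulting permutation of the places of $E$. There are at most $k+1$ places, so $\operatorname{rank}A_0\le k/2$. Since $k\ge5$, the group $\ell_i(A)$ has rank at least $3$.

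If $\kappa\ell_i\in\Omega$, both $e^{\ell_i(a)}$ and $e^{i\kappa\ell_i(a)}$ are algebraic for all $a\in A$. The six exponentials theorem forces $\kappa=0$. ∎

**Lemma 5.2.** *Let $\lambda\in\mathfrak a^*_{\mathbb C}\setminus0$, put $U=e^{\lambda(x)}$, and let*
$$H=\tfrac12\langle p,p\rangle+U\langle m,p\rangle+\tfrac12QU^2$$
*have constant complex coefficients. Assume that $m\notin\mathbb C\lambda$, or that $m=0$ and $Q\ne0$. Write $p=w+z\lambda$, with $w$ in a complement of $\mathbb C\lambda$. Then every integral that is polynomial in $(p,U)$ is a polynomial in $(w,H)$.*

*Proof.* The Poisson bracket is $U$ times the Jacobian in $(U,z)$. So an integral is locally constant on the generic fibres of $(w,H)$, which are lines or conics.

If the generic fibre were reducible, $H$ would be invariant under translation along a fixed non-zero vector $(z_0\lambda,U_0)$. This would give
$$z_0\lambda+U_0m=0,\qquad z_0\langle m,\lambda\rangle+QU_0=0,$$
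which the hypothesis excludes. So the integral is a rational function of $(w,H)$.

The image of $(w,H)$ contains $\{w\}\times\mathbb C$ unless $H$ is constant in $(z,U)$. That can happen only if $m\notin\mathbb C\lambda$ and $\langle\lambda,w\rangle=\langle m,w\rangle=0$, which has codimension two. So the rational function has no poles. ∎

**Lemma 5.3.** *After a canonical change $p\mapsto p+d\sum u_i\chi_i(x)$, each $m_i$ and each $Q_{ii}$ is constant, and $\langle m_i,\ell_i\rangle=0$. The one-wall integrals then have constant coefficients.*

*Proof.* Keep only the wall $i$ and drop its index. For $\omega\in\Omega$, put $\lambda=\ell+i\omega$. Define the real function $\chi\in\mathcal Q$ by its Fourier coefficients
$$\chi_\omega=-\langle m_\omega,\bar\lambda\rangle/\langle\lambda,\bar\lambda\rangle .$$
After the change, $\langle m_\omega,\bar\lambda\rangle=0$. So either $m_\omega=0$ or $m_\omega\notin\mathbb C\lambda$.

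Let $f+\sum G_nu^n$ be an integral, with $f=f_a$. At first order in $u$,
$$\langle\lambda,p\rangle\,G_{1,\omega}=\langle m_\omega,p\rangle\,\partial_\lambda f .$$
If $m_\omega\ne0$, then $\langle\lambda,p\rangle$ divides every $\partial_\lambda f_a$, and hence divides $\Delta$. By Lemma 5.1, distinct $\omega$ give non-proportional $\lambda$. So $m$ and $G_1$ have finitely many modes.

For all but finitely many $\omega$, the second-order equation then reads
$$\langle\lambda,p\rangle\, G_{2,2\omega}=\tfrac12Q_{2\omega}\,\partial_\lambda f .$$
The same argument shows that $Q$ has finitely many modes.

Let $\Pi$ be the convex hull of those $\omega$ with $m_\omega\ne0$ or $Q_{2\omega}\ne0$. By induction on $n$, the function $G_n$ has finitely many frequencies, all in $n\Pi$. It suffices to prove that $\Pi=\{0\}$.

Suppose that $\omega\ne0$ is a vertex of $\Pi$. Retaining only the terms $u^ne^{in\omega(x)}$ preserves Poisson brackets. Lemma 5.2 therefore shows that each $f_a$ is a polynomial in $\langle p,p\rangle$ and the class of $p$ modulo $\mathbb C\lambda$. Since $f_a$ is real, the same holds for $\bar\lambda$. The vectors $\lambda$ and $\bar\lambda$ span a plane, by Lemma 5.1. There are two cases.

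- Suppose that $\langle\lambda,\lambda\rangle\neq0$. Then the $f_a$ are invariant under the reflections in $\lambda$ and $\bar\lambda$. On the plane, the product of these reflections has trace $4\langle\lambda,\bar\lambda\rangle^2/|\langle\lambda,\lambda\rangle|^2-2>2$. So it has infinite order, whereas $(f_1,\dots,f_k)$ is generically finite.
- Suppose that $\langle\lambda,\lambda\rangle=0$. Put $\zeta=\langle\lambda,p\rangle$, and let $p_\perp$ be the component of $p$ orthogonal to the plane. Then
$$f_a\in\mathbb C[p_\perp,\zeta,\zeta\bar\zeta]\cap\mathbb C[p_\perp,\bar\zeta,\zeta\bar\zeta]=\mathbb C[p_\perp,\zeta\bar\zeta].$$
This ring has only $k-1$ generators.

Both cases contradict $\Delta\ne0$. ∎

### 5.2. Two walls

Fix $i$, and write $\alpha=\ell_i$, $u=u_i$ and $m=m_i$. Rescale $H$ and $u$ so that $|\alpha|=1$ and $Q_{ii}=1$. Positive definiteness gives $|m|<1$.

Write $p=w+z\alpha$ with $w\perp\alpha$, and put $\mu=\langle m,w\rangle$. The one-wall flow is the derivation
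$$Dw=0,\qquad Du=zu,\qquad Dz=-u(\mu+u).$$
It preserves $E=z^2+2\mu u+u^2$, and its velocity is $\dot x=p+um$. For $\gamma\in\mathfrak a^*_{\mathbb C}$, put $L_\gamma=D+\langle\gamma,p+um\rangle$.

**Lemma 5.4.** *Let $\operatorname{Re}\gamma\notin\mathbb R\alpha$. Let $h(p,u)$ be a polynomial such that $\langle\gamma,p\rangle$ does not divide $h(p,0)$. Suppose that*
$$L_\gamma G=\Psi(w,E)\,h$$
*for polynomials $G(p,u)$ and $\Psi\ne0$. Then $\langle\operatorname{Re}\gamma,m\rangle=0$. If $m=0$, then $\langle\gamma,\alpha\rangle\in\mathbb Z_{\le0}$.*

*Proof.* Put $a=\langle\gamma,\alpha\rangle$ and $a'=\langle\gamma,m\rangle$. Define an irreducible element of $\mathbb C[w,E]$ by
$$R=\langle\gamma,w\rangle^2-a^2E\quad\text{if }a\ne0,\qquad R=\langle\gamma,w\rangle\quad\text{if }a=0.$$
Setting $u=0$ in the equation shows that $\langle\gamma,p\rangle$ divides $\Psi(w,z^2)$. Hence $R$ divides $\Psi$.

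Since $L_\gamma$ is $\mathbb C[w,E]$-linear, we can cancel common factors $R$ and assume that $R\nmid G$. The preceding argument still gives $R\mid\Psi$.

The ring $\mathbb C[w,z,u]$ is free over $\mathbb C[w,E]$, with basis $u^n,zu^n$. So for a generic point $(w,E)$ of $\{R=0\}$, the function $G$ is a non-zero solution of $L_\gamma G=0$ on the conic
$$z^2+(u+\mu)^2=E+\mu^2.$$
At its two points at infinity, $z\sim\pm iu$. If $G$ has a pole of order $N$ at such a point, then $DG/G=Nz+O(1)$. Therefore
$$N=-(a\mp ia').\tag{6}$$

Suppose that the conic is singular. Then $E+\mu^2$ vanishes on $\{R=0\}$, which forces $\gamma=a(\alpha\pm im)$. The conic is a pair of distinct lines, and $G$ is non-zero on one of them. By (6), one of the numbers $a(1\pm|m|^2)$ is an integer. So $a$ is real and $\operatorname{Re}\gamma=a\alpha$, contrary to the hypothesis.

The conic is therefore smooth, and both numbers in (6) are integers. Their sum is non-negative, because $G$ has no finite poles. It follows that $a$ is real and $a'$ is purely imaginary. If $m=0$, both numbers equal $-a$. ∎

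*Proof of Theorem 3.* Keep the walls $i\ne j$, and put $\beta=\ell_j$. The two-wall Hamiltonian has the form
$$H=H^{\{i\}}+\sum_\gamma e^{\gamma(x)}h_\gamma(p,u),$$
where $\gamma=\beta+i\omega$ or $\gamma=2\beta$.

By Lemmas 5.2 and 5.3, the integral $F_a$ extending $f_a$ restricts at $u_j=0$ to a polynomial $P_a(w,H)$. Put $G=F_a-P_a(w,H)$, and let $\gamma'$ be the projection of $\gamma$ to $\alpha^\perp$. Along the two-wall flow,
$$\dot G=\sum_\gamma(\partial_{\gamma'}P_a)\,e^{\gamma(x)}h_\gamma .$$
At the lowest order in $u_j$ that occurs in $H-H^{\{i\}}$, each mode gives an equation $L_\gamma G_\gamma=\Psi h_\gamma$. The $P_a$ are independent, so for each $\gamma$ some choice of $a$ gives $\Psi\ne0$.

There are three cases.

- **(a)** Suppose that $m_j\ne0$. Apply Lemma 5.4 with $\gamma=\beta$ and $h=\langle m_j,p\rangle+(Q_{ij})_0\,u$. Its hypothesis holds because $m_j\perp\beta$.
- **(b)** Suppose that $m_j=0$ and that some mode $(Q_{ij})_\omega$ is non-zero. Then $h_{\beta+i\omega}$ is a multiple of $u$, and setting $u=0$ shows that $u$ divides $G_{\beta+i\omega}$. After division by $u$, Lemma 5.4 applies with $\gamma=\alpha+\beta+i\omega$ and constant $h$.
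- **(c)** Suppose that $m_j=0$ and $Q_{ij}=0$. Apply Lemma 5.4 with $\gamma=2\beta$ and $h=Q_{jj}/2$.

In every case $\langle m_i,\ell_j\rangle=0$. Since the weights span, all the $m_i$ vanish.

Case (b) now gives $\langle\ell_i+\ell_j,\ell_i\rangle\le0$. By symmetry it also gives $\langle\ell_i+\ell_j,\ell_j\rangle\le0$. These inequalities contradict $\ell_i+\ell_j\ne0$. So every pair falls under (c), and
$$Q_{ij}=0,\qquad 2\langle\ell_i,\ell_j\rangle/\langle\ell_i,\ell_i\rangle\in\mathbb Z_{\le0}\qquad(i\ne j).$$

The formula for $\chi_i$ is linear in $\xi_i$ and commutes with translations. So $\sum u_i\chi_i$ is a function on $T^*\Sigma_A$ that is linear in $\xi$. Its time-one flow is the cotangent lift of a fibrewise translation of $\Sigma_A$. This diffeomorphism puts $H$ in the form (1) for a dense set of $\xi$, and hence for all $\xi$.

The resulting generalised Cartan matrix has a one-dimensional kernel, spanned by the positive vector $(d_i)$. It is therefore indecomposable and of affine type, with marks proportional to the $d_i$ [Kac, Chapter 4].

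If $r_1,r_2\ge1$, there are $r_1$ marks equal to $1$ and $r_2$ marks equal to $2$. In the tables of affine diagrams, a diagram whose marks are not all equal has at most four marks equal to $1$. So $r_1\le4$.

Since $r_1\ge5$ and $r_2\ge1$ imply $k\ge5$, this excludes every signature missing from Butler's table. The remaining signatures are realised by Theorem 2(1). ∎

## 6. Conclusion

Two features of the weights govern these systems. Their directions decide whether an integrable convex Hamiltonian exists. For unit groups, the multiplicities $d_\sigma$ decide whether it can be Riemannian.

The proof of Theorem 1 allows any integrable Tonelli flow on the base, while the proof of Theorem 3 uses flatness. This suggests the following problem.

**Question 3.** Let $A$ have finite index in $\mathcal U_K$ and rank at least $2$. If a real-analytic Riemannian metric on $\Sigma_A$ belongs to a regular analytic system, must its base be flat?

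A positive answer would extend Theorem 3 to all such metrics.
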